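\documentclass{amsart}
\usepackage{amssymb, enumitem}

\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Dcal{{\mathcal{D}}}
\def\Fcal{{\mathcal{F}}}
\def\Gcal{{\mathcal{G}}}
\def\Rcal{{\mathcal{R}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\step}[1]{\medskip\noindent\textit{Step~#1.}}
\setenumerate[1]{label=(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tail-assumption}{Tail Assumption}

\title[Rate of convergence of local time processes]{Exact rate of convergence of local times of compound Poisson processes with drift in the infinite variance case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider compound Poisson processes with positive jumps and negative drift, rescaled so as to converge to a stable process of index $1<\alpha<2$, possibly with drift. For one particular Pareto jump law, Lambert and Simatos proved that their local times, taken at an inverse local time, converge weakly in the spatial variable. For this law and a class of others, we find up to constant factors the smallest error in the uniform norm with which these local times can be coupled with their limit. It is $n^{-(\alpha-1)/(2\alpha)}\sqrt{\log n}$ if $\alpha<5/3$, $n^{-1/5}\log n$ if $\alpha=5/3$, and $n^{-(2-\alpha)/\alpha}$ if $\alpha>5/3$. If an explicit constant attached to the jump law vanishes, the first rate holds for every $\alpha$. The result also gives the exact rate in the scaling limit of binary, homogeneous Crump--Mode--Jagers processes.
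\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X_n$ be a compound Poisson process with positive jumps and negative drift, rescaled so as to converge to a spectrally positive stable process $X$ of index $1<\alpha<2$, possibly with drift. Stop both processes when their local time at $0$ reaches a given value, and let $L_n$ and $L$ be the resulting local times, seen as functions of the level. Lambert and Simatos~\cite[Theorem~2.4]{LS} proved that the finite-dimensional distributions of $L_n$ converge to those of $L$. They obtained weak convergence when the jumps have the Pareto law $\P(\Lambda\geq s)=(1+s)^{-\alpha}$. Their proof is by compactness and gives no rate. The goal of this paper is to find the exact order of the distance between $L_n$ and $L$.

\subsection*{The finite variance case}

When the limit is Brownian, rates have been obtained by embedding the approximating process in its limit: see Khoshnevisan~\cite{K93} for compound Poisson processes, and Bass and Khoshnevisan~\cite{BK} for random walks. Exact uniform rates for approximations computed from the Brownian path itself, such as downcrossing counts, are given in~\cite{K94}. The finite variance analog of the theorem of~\cite{LS} is due to Lambert, Simatos and Zwart~\cite{LSZ}.

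\subsection*{The infinite variance case}

For lattice random walks attracted to a stable law, invariance principles for local times were proved by Borodin~\cite{Bo}, Jain and Pruitt~\cite{JP}, and Kang and Wee~\cite{KW}. Forman et al.~\cite{FPRW} approximate the local times of $X$ uniformly by counting marked jumps of $X$ itself. Xu~\cite{Xu1} used the convergence proved in~\cite{LS} to show that $L$ solves a stochastic Volterra equation, and treated L\'evy processes with a Gaussian component in~\cite{Xu2}. To our knowledge, no rate was known for the functional convergence of $L_n$ to $L$.

\subsection*{Main results}

We measure the distance by the smallest value of $\E(1\wedge\sup_{[0,A]}|L_n-L|)$ over all couplings. Theorem~\ref{thm:main} gives matching upper and lower bounds for every $1<\alpha<2$, for a class of jump laws containing the one in~\cite{LS}. Two errors compete. One is microscopic: at the scale of a typical jump, $L$ is rougher than $L_n$. The other is macroscopic, and comes from the second term in the expansion of the Laplace exponent. They balance at $\alpha=5/3$, where all intermediate scales contribute and the distance exceeds both. We do not address rates for the single-excursion version of the convergence, \cite[Theorem~2.3]{LS}.

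The upper bound does not use an embedding. We differentiate the law of the local time process along a path of L\'evy measures, and write the derivative as a displacement carried by the jumps. This displacement is much too large as it stands. However, the local time only records the levels where jumps start and end, and not how these levels are paired. Averaging over the pairing reduces the displacement to the right size.

\subsection*{Organization of the paper}

Section~\ref{sec:notation} states the result, and Section~\ref{sec:prelim} gathers estimates on local times and scale functions. The upper bound is proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:impl} restates the result for branching processes. The averaging argument is in the appendix.

\section{Notation and main results} \label{sec:notation}

\subsection{Distance between processes}

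Fix $A>0$. For two c\`adl\`ag processes $Y$ and $Y'$, let
\[ \rho(Y,Y')=\inf \E\Big(1\wedge\sup_{0\leq x\leq A}|Y(x)-Y'(x)|\Big), \]
where the infimum is over all couplings. Gluing couplings shows that $\rho$ satisfies the triangle inequality. We write $a\asymp b$ if $a/b$ stays between two positive constants.

\subsection{Sequence of L\'evy processes}

Fix $1<\alpha<2$, put $\beta=\alpha-1$, and let $\Lambda$ be a positive random variable.

\begin{tail-assumption}
The variable $\Lambda$ has a density $f_\Lambda$ which is bounded away from $0$ and $\infty$ on compact subsets of $[0,\infty)$. There are $c_\Lambda>0$ and $\tau>\max(1-\beta,\beta/2)$ such that
\[ f_\Lambda(s)=\alpha c_\Lambda s^{-\alpha-1}\big(1+O(s^{-\tau})\big), \quad s\to+\infty. \]
\end{tail-assumption}

Decreasing $\tau$ if necessary, we take $\tau<1$. The integral
\[ \sigma=\int_0^\infty s\big(\P(\Lambda>s)-c_\Lambda s^{-\alpha}\big)\,ds \]
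converges absolutely. The Pareto law of~\cite{LS} satisfies the assumption, with $\sigma<0$.

Fix $\eta\geq0$. Define $s_n>0$ by $s_n^\alpha+\eta s_n=n$, and let $r_n=n/s_n$ and $\kappa_n=(1-\eta/r_n)/\E(\Lambda)$. Let $P_n$ be a compound Poisson process with rate $\kappa_n$ and jumps distributed as $\Lambda$, and let $X_n(t)=(P_n(nt)-nt)/s_n$. Then $X_n$ converges weakly to the spectrally positive L\'evy process $X$ with Laplace exponent
\[ \eta\lambda+c_*\lambda^\alpha, \qquad c_*=\frac{c_\Lambda\Gamma(1-\beta)}{\beta\,\E(\Lambda)}. \]
For $\eta=0$ this is the critical process with $s_n=n^{1/\alpha}$. In general $s_n\sim n^{1/\alpha}$, and the normalization gives $X_n$ and $X$ the same mean and equivalent L\'evy tails. Some such choice is needed for a rate, since otherwise the means could converge arbitrarily slowly.

\subsection{Local times}

Local times are occupation densities, taken right-continuous in the level. Fix $\zeta>0$ and let $z_n=\lfloor\zeta r_n\rfloor$. Let $L=(L(x),x\geq0)$ be the local time of $X$ at the first time its local time at $0$ reaches $\zeta$, conditioned on this time being finite. It is a continuous process. Define $L_n$ in the same way from $X_n$ and $z_n/r_n$. We use two known facts.
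\begin{enumerate}[label=(F\arabic*)]
\item $L_n$ converges to $L$ in the sense of finite-dimensional distributions \cite[Theorem~2.4]{LS}.
\item $r_nL_n(x)$ is distributed as the size at time $s_nx$ of a population whose members have independent life lengths distributed as $\Lambda$ and give birth at rate $\kappa_n$. There are $z_n$ ancestors, whose life lengths have density $\P(\Lambda>s)/\E(\Lambda)$. See~\cite{La} and \cite[Section~6.1]{LS}.
\end{enumerate}
Changing the number of ancestors by $O(1)$ affects nothing below, so it does not matter whether time $0$ is counted as a visit to $0$.

\subsection{Main results}

\begin{theorem} \label{thm:main}
Under the tail assumption, for all $A,\zeta>0$ and $\eta\geq0$, as $n\to+\infty$,
\[ \rho(L_n,L)\asymp\begin{cases}
n^{-(\alpha-1)/(2\alpha)}\sqrt{\log n} & \text{if } \alpha<5/3 \text{ or } \sigma=0,\\
n^{-1/5}\log n & \text{if } \alpha=5/3 \text{ and } \sigma\neq0,\\
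n^{-(2-\alpha)/\alpha} & \text{if } \alpha>5/3 \text{ and } \sigma\neq0.
\end{cases} \]
\end{theorem}

In particular $L_n$ converges weakly to $L$. The tightness estimates of~\cite{LS} are not used.

\section{Preliminary results} \label{sec:prelim}

\subsection{A Poisson number of ancestors} \label{sub:pop}

Let $0<h\leq A\wedge1$, and let $\nu$ be a function on $(0,\infty)$ such that
\begin{equation} \label{eq:adm}
c_0\leq(h+y)^{1+\alpha}\nu(y)\leq C_0.
\end{equation}
The letters $c,C$ denote positive constants which depend only on $\alpha,\tau,c_*,c_0,C_0,\zeta,A$ and an upper bound on $\eta$. Put $\bar\nu(y)=\int_y^\infty\nu$ and $r=\eta+\int_0^\infty\bar\nu\asymp h^{-\beta}$.

Consider a population in which each individual gives birth at rate $r^{-1}\nu(y)dy$ to a child with life length $y$. For the family of one ancestor dying at time $y$, let $r\ell^y(x)$ be the number of members alive at time $x$. By~\cite{La}, $\ell^y$ is the local time of the L\'evy process $Y$ with drift $-r$ and L\'evy density $\nu$, started at $y$ and killed at $0$. Each visit to a level contributes $1/r$, and each jump goes from the birth time to the death time of an individual.

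Let $N=\int\bar\nu(y)\P(\ell^y\in\cdot)\,dy$, a measure of mass $r-\eta$, and let $Z$ be the sum of the atoms of a Poisson point process with intensity $\zeta N$. In this population, the birth and death times $(x_i,y_i)$ of the individuals other than ancestors form a marked point process with intensity $Z(x-)\nu(y-x)\,dx\,dy$.

Let $W$ be the scale function of $Y$, equal to $0$ on $(-\infty,0)$. Since $dW=r^{-1}\sum_{k\geq0}(\bar\nu/r)^{*k}$ is a renewal measure, $W$ is subadditive, $W(0)=1/r$, and $W'\leq\bar\nu(0)W/r$. Together with \cite[Proposition~III.1]{Be}, this gives
\begin{equation} \label{eq:W}
W(x)\asymp(h+x)^\beta, \qquad W(x)-W(0)\leq Cx(h+x)^{\beta-1}, \qquad 0\leq x\leq2A.
\end{equation}
By the two-sided exit formula \cite[Theorem~VII.8]{Be}, the number of visits to $x$, given that it is positive, is geometric with mean $rW(x)$, and
\[ \E(\ell^y(x))=G(y,x):=W(x)-W(x-y). \]
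Using $rW-\bar\nu*W=1$ and the Markov property, we get for $a\leq b$
\begin{gather}
N(\ell(a))=v(a):=1-\eta W(a), \quad N(\ell(a)>0)=\frac{v(a)}{W(a)}, \quad N(\ell(a)^k)\leq k!\,W(a)^{k-1}, \label{eq:mom}\\
N(\ell(a)\ell(b))=v(a)\big(W(b)-W(b-a)\big)+v(b)W(a). \label{eq:cov}
\end{gather}

Two standard inequalities will be used repeatedly. By Jensen's inequality,
\begin{equation} \label{eq:max}
\E\Big(\max_i\xi_i\Big)\leq\log\sum_i\E(e^{\xi_i}).
\end{equation}
If $M$ counts births and $\tilde M$ is its compensator, then
\begin{equation} \label{eq:count}
\E\exp\big(sM-(e^s-1)\tilde M\big)\leq1, \quad s\in\R.
\end{equation}

\subsection{Increments}

The first bound below is a variant of the classical exponential inequality for differences of local times, see \cite[Chapter~V]{Be}. The second one controls the levels where $Z$ is small.

\begin{lemma} \label{lemma:two}
Let $0\leq a<b$ and $|\lambda|W(b-a)\leq1/4$, and put
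\[ \xi=\lambda(Z(b)-Z(a))-8\lambda^2\big(W(b-a)-W(0)\big)Z(a). \]
Then $\E(e^\xi)\leq C$, and $\E(e^{\xi-2Z(a)/t};Z(a)>0)\leq Ct$ for every $t>0$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $a>0$. Put $u=W(b-a)$. For $x\in\{a,b\}$, give each visit to $x$ the weight $(1+\mu_x/r)^{-1}=e^{-\lambda_x/r}$, where $\mu_x\geq0$. Let $B(y)$ be the mean product of the weights for the killed path started at $y$, a visit at time $0$ being counted. Telescoping the product and using the Markov property gives $1-B(y)=\sum_xG(y+,x)\mu_xB(x)$. We solve these equations for $y=a,b$ and then integrate against $\bar\nu$. This gives $\E(e^{-\lambda_aZ(a)-\lambda_bZ(b)})=e^{-\zeta\Xi}$, where
\begin{equation} \label{eq:two}
\Xi=\frac{v(b)\mu_b+v(a)\mu_a(1+u\mu_b)}{1+W(b)\mu_b+W(a)\mu_a(1+u\mu_b)}.
\end{equation}

Now take $\mu_b=-q$ and $\mu_a=(q+s)/(1-qu)$, with $|q|u\leq1/2$ and $s\geq0$. With $\Delta=W(b)-W(a)\in[0,u]$, the denominator is $D=1-q\Delta+sW(a)\geq1/2$. These parameters form a connected set which meets $\{\mu_a,\mu_b>0\}$ and on which $\Xi$ is analytic. The formula therefore remains valid there, because the Laplace transform of a positive measure is singular at its abscissa of convergence. We find
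\[ \Xi=\frac{q\eta\Delta+sv(a)}{D}, \qquad \frac{v(a)}{W(a)}-\Xi=\frac{v(a)-q\Delta}{W(a)D}, \]
and
\[ r\big(e^{(\lambda_a+\lambda_b)/r}-1\big)=\frac{q^2(u-1/r)+s(1-q/r)}{1-qu}. \]

Choose $q=r(1-e^{-\lambda/r})$. Then $|q|\leq2|\lambda|$, $\lambda_b=-\lambda$ and $\lambda_a+\lambda_b\leq8\lambda^2(u-1/r)+2s$. For $s=0$ we have $\Xi\geq-\eta$, which proves the first bound. For $s=1/t$ we have $\Xi\geq1/(2t+2W(a))-2\eta$. The event $\{Z(a)=0\}$ has probability $e^{-\zeta v(a)/W(a)}$ and forces $Z(b)=0$. Hence the second expectation is at most
\[ e^{-\zeta\Xi}-e^{-\zeta v(a)/W(a)}\leq Ce^{-\zeta/(2t+2W(a))}\min\big(1,t/W(a)^2\big). \]
This is at most $Ct$ both when $W(a)\leq t$ and when $W(a)\geq t$.
\end{proof}

Let $m$ be the least integer with $\bar A:=2^mh>A$. The intervals $[ih,(i+1)h)\subset[0,\bar A)$ are called \emph{bins}. Put $Z^*=\sup_{[0,\bar A]}Z$ and $\delta_k=2^{-k}\bar A$, and let $D_k=\max_{0\leq i<2^k}|Z((i+1)\delta_k)-Z(i\delta_k)|$.

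\begin{lemma} \label{lemma:chain}
We have $\E(Z^*)\leq C$ and
\begin{equation} \label{eq:Dk}
\E(D_k)\leq C\sqrt{(k+1)(W(\delta_k)-W(0))}+C(k+1)W(\delta_k).
\end{equation}
The largest oscillation of $Z$ on a bin has mean at most $Ch^{\beta/2}\sqrt m$.
\end{lemma}

\begin{proof}
Comparison with a Yule process shows that $\E(Z^*)<\infty$. Put $u_k=W(\delta_k)-W(0)$. Lemma~\ref{lemma:two} and~\eqref{eq:max} give $\E(D_k)\leq8\lambda u_k\E(Z^*)+C(k+1)/\lambda$ for $0<\lambda\leq1/(4W(\delta_k))$. Taking $\lambda$ as close as allowed to $\epsilon\sqrt{(k+1)/u_k}$, we get
\[ \E(D_k)\leq\big(8\epsilon\E(Z^*)+C/\epsilon\big)\sqrt{(k+1)u_k}+C(k+1)W(\delta_k). \]
Let $k_1=2m+k_0$, and let $M$ be the largest number of births in a cell of the grid of mesh $\delta_{k_1}$. By~\eqref{eq:max} and~\eqref{eq:count}, $\E(M/r)\leq Ck_1h^\beta+C2^{m-k_1}\E(Z^*)$. Within a cell, $Z$ differs from its value at the left endpoint by at most $D_{k_1}+M/r$. Therefore
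\[ Z^*\leq Z(0)+2\sum_{k\leq k_1}D_k+M/r. \]
Take expectations and use~\eqref{eq:W}. For a small constant $\epsilon$ and a large constant $k_0$, we obtain $\E(Z^*)\leq C+\E(Z^*)/2$. This proves the first two claims. The oscillation on a bin is at most $4\sum_{m<k\leq k_1}D_k+2M/r$, which gives the third.
\end{proof}

\subsection{Size of a family}

Write $\norm\ell=\sup_{x\geq0}\ell(x)$. From now on $h$ is small.

\begin{lemma} \label{lemma:fam}
\begin{enumerate}
\item For every $y>0$, $\E(1\wedge\norm{\ell^y})\leq C(h+y)^\beta$.
\item If $Z'$ is the sum of $z=\zeta r+O(1)$ independent families with law $N/(r-\eta)$, then $\rho(Z,Z')\leq Ch^{\beta/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z^t$ be the process $Z$ with $\zeta=t\in[h^\beta,1]$, and let $H=t^{1/\beta}$. Then $t^{-1}Z^t(H\,\cdot)$ is a process of the same kind, with $(\nu,h,\eta,\zeta)$ replaced by $(H^{1+\alpha}\nu(H\,\cdot),h/H,t\eta,1)$. By~\eqref{eq:mom} it is extinct at time $1$ with probability at least $c$. Lemma~\ref{lemma:chain} with $A=1$ thus gives $c_1,C_1>0$ such that
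\begin{equation} \label{eq:small}
\P(\norm{Z^t}\leq C_1t)\geq c_1, \quad h^\beta\leq t\leq1.
\end{equation}
Hence $\exp(-tN(\norm\ell>C_1t))\geq c_1$. As $N$ has mass at most $Ch^{-\beta}$, it follows that $N(\norm\ell>t)\leq C/t$ for all $t\leq1$.

(i) By the Markov property at downward passage times, $\ell^{y+y'}$ is the sum of $\ell^y$ and an independent shifted copy of $\ell^{y'}$. So $\norm{\ell^y}$ is stochastically increasing in $y$, and $\P(\norm{\ell^H}>t)\int_H^\infty\bar\nu\leq C/t$ for every $H$. Thus $\P(\norm{\ell^H}>t)\leq1/2$ if $H=ct^{1/\beta}\geq h$ with $c$ small. For $y\leq H$, the same decomposition gives $\P(\norm{\ell^y}\leq t)^{\lfloor H/y\rfloor}\geq1/2$. Therefore $\P(\norm{\ell^y}>t)\leq Cyt^{-1/\beta}$ for $C(h+y)^\beta\leq t\leq1$, and we integrate over $t$.

(ii) Let $t=h^{\beta/2}\asymp r^{-1/2}$. Call a family large if $\norm\ell>C_1t$, and small otherwise. A family is large with probability $p\leq C/(rt)\leq Ct$. The total variation distance between the binomial law with parameters $(z,p)$ and the Poisson law with the same mean is at most $p$, see~\cite{BH}. So we can make the large families of $Z$ and $Z'$ coincide with probability at least $1-Ct$. The numbers of small families have variances at most $Cr$, and their means differ by $O(1)$. They therefore differ by at most $C\sqrt r$ in mean.

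Draw the small families of both processes from one i.i.d.\ sequence, with partial sums $S_k$. By the triangle inequality, it suffices to find $k\geq c\sqrt r$ with $\E\norm{S_k}\leq Ct$. The number of small families in $Z^t$ is Poisson with mean $\asymp\sqrt r$, so~\eqref{eq:small} gives such a $k$ with $\P(\norm{S_k}\leq C_1t)\geq c_1/2$. As in the Hoffmann-J{\o}rgensen inequality, restart the sum each time its norm exceeds $C_1t$. This gives $\P(\norm{S_k}>2jC_1t)\leq(1-c_1/2)^j$ for all $j\geq1$, and the claim follows.
\end{proof}

\subsection{A reference law} \label{sub:ref}

For a function $f$, put $\bar f(y)=\int_y^\infty f$ and $\phi_f(\lambda)=\int(1-e^{-\lambda y})\bar f(y)\,dy$. Our reference is
\[ f_0(y)=c_*\frac{\sin\pi\beta}{\pi}\int_0^1e^{-ty}\frac{t^\alpha\,dt}{(1-t)^\beta}, \quad\text{for which}\quad \phi_{f_0}(\lambda)=c_*\Big(\frac\lambda{1+\lambda}\Big)^\beta. \]
Call $f$ \emph{regular} if $c_0\leq(1+y)^{1+\alpha}f(y)\leq C_0$ and $|f(y)-f_0(y)|\leq C_0(1+y)^{-1-\alpha-\tau}$. Since $f_0(y)=\alpha c_\Lambda\E(\Lambda)^{-1}y^{-1-\alpha}(1+O(1/y))$, both $f_0$ and $f_\Lambda/\E(\Lambda)$ are regular for suitable $c_0,C_0$. For regular $f$, let
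\[ g(y)=\int_y^\infty(\bar f-\bar f_0), \qquad \sigma_f=\int_0^\infty g, \qquad \gamma=\begin{cases}\tau&\text{if }\sigma_f=0,\\1-\beta&\text{otherwise.}\end{cases} \]
Then $\phi_f(\lambda)-\phi_{f_0}(\lambda)=\lambda\int e^{-\lambda y}g(y)\,dy$, so that $\phi_f(\lambda)=c_*\lambda^\beta+\sigma_f\lambda+o(\lambda)$ as $\lambda\to0$. In particular $\sigma_f=\sigma/\E(\Lambda)$ for $f=f_\Lambda/\E(\Lambda)$.

Let $Z_h^f$ be the process $Z$ for $\nu(y)=h^{-1-\alpha}f(y/h)$. For $0\leq\theta\leq1$, put $f_\theta=(1-\theta)f_0+\theta f$ and $\phi_\theta=\eta h^\beta+\phi_{f_\theta}$. The scale function attached to $Z_h^{f_\theta}$ is $W_\theta(x)=h^\beta w_\theta(x/h)$, where $dw_\theta$ has Laplace transform $1/\phi_\theta$.

\begin{lemma} \label{lemma:K}
The function $(\phi_1-\phi_0)/\phi_\theta$ is the Laplace transform of a finite signed measure on $[0,\infty)$. Its distribution function $K_\theta$ has a Lipschitz derivative on $(0,\infty)$, and
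\[ |K_\theta^{(i)}(y)|\leq C(1+y)^{-\gamma-i}, \quad i=0,1,2. \]
If $\sigma_f\neq0$ then, with constants that may depend on $f$,
\begin{equation} \label{eq:diffW}
-\sigma_f\big(W_1(x)-W_0(x)\big)\asymp h^{1-\beta}x^{2\beta-1}, \quad Ch\leq x\leq A.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step~1.} The function $1/\phi_0$ is analytic off $[-1,0]$. With $a(t)=c_*(t/(1-t))^\beta$, Stieltjes inversion gives
\[ w_0'(y)=\frac{\sin\pi\beta}\pi\int_0^1e^{-ty}\frac{a(t)\,dt}{|\eta h^\beta+a(t)e^{\mathrm{i}\pi\beta}|^2}. \]
Hence $w_0'$ is decreasing, $|w_0^{(k)}(y)|\leq C_k(1+y)^{\beta-k}$ for all $k$, and $w_0'(y)\geq c(1+y)^{\beta-1}$ for $y\leq A/h$.

We have $K_0=g*dw_0$, and $|g^{(i)}(y)|\leq C(1+y)^{-\beta-\tau-i}$ for $i\leq2$. So $K_0$ and its first two derivatives are bounded for $y\leq2$. For $y\geq2$, split the convolution at $y/2$ before differentiating. The boundary terms are $O(y^{-\tau-i})$, so
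\[ K_0^{(i)}(y)=\int_0^{y/2}g(t)w_0^{(i+1)}(y-t)\,dt+\int_{[0,y/2]}g^{(i)}(y-t)\,dw_0(t)+O(y^{-\tau-i}). \]
The second integral is $O(y^{-\tau-i})$. In the first, $w_0^{(i+1)}(y-t)=w_0^{(i+1)}(y)+O(ty^{\beta-i-2})$. Since $1<\beta+\tau<2$, we obtain
\begin{equation} \label{eq:K0}
K_0^{(i)}(y)=\sigma_fw_0^{(i+1)}(y)+O\big((1+y)^{-\tau-i}\big).
\end{equation}
This proves the bounds for $\theta=0$.

\step2 The measure $\delta_0+\theta\,dK_0$, with $\delta_0$ the Dirac mass, has transform $\phi_\theta/\phi_0$. On $\{\operatorname{Re}\lambda>0\}$ we have $|\arg\phi_0|\leq\pi\beta/2$, and $\operatorname{Re}\phi_\theta\geq c\operatorname{Re}\phi_0$ because $f_\theta\geq cf_0$. So $|\phi_\theta/\phi_0|\geq c$ there. By the Paley--Wiener theorem \cite[Chapter~2]{GLS}, an element of the convolution algebra $\R\delta_0\oplus L^1(\R_+)$ whose transform is bounded away from $0$ on this half-plane is invertible. Let $R_\theta$ be the inverse. By Step~1 the measures $\delta_0+\theta\,dK_0$ range over a relatively compact set, and the lower bound $c$ persists on its closure. So the total variation of $R_\theta$ is at most $C$.

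Put $dK_\theta=dK_0*R_\theta$. It has the required transform and total mass $0$. Moreover $R_\theta=\delta_0-\theta\,dK_\theta$ and $1+\theta K_0(0)\geq c$, and
\[ (1+\theta K_0(0))K_\theta'=K_0'*R_\theta, \qquad yK_\theta'=(yK_0')*R_\theta*R_\theta. \]
The second identity is obtained by differentiating transforms. The first shows that $K_\theta'$ and $K_\theta''$ are bounded. The second then gives $|K_\theta'|\leq C/(1+y)$, so the density of $R_\theta*R_\theta$ obeys the same bound. Inserting this, and using $\gamma<1$, gives $|K_\theta'|\leq C(1+y)^{-1-\gamma}$. Now the density of $R_\theta*R_\theta$ and $(yK_0')'$ are both $O((1+y)^{-1-\gamma})$, and hence so is $(yK_\theta')'$. This gives the bound for $i=2$, and the bound for $i=0$ follows by integration.

\step3 We have $w_1-w_0=-K_0*dw_1$, and $dw_1=dw_0*R_1$ has density $O((1+y)^{\beta-1})$ on $(0,\infty)$. By~\eqref{eq:K0}, for $y\geq1$,
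\[ (w_1-w_0)(y)=-\sigma_f\,(w_0'*dw_1)(y)+O(y^{\beta-\tau}). \]
For $y\leq A/h$ the convolution is at most $Cy^{2\beta-1}$ and at least $w_0'(y)w_1(y)\geq cy^{2\beta-1}$. Since $\beta-\tau<2\beta-1$, this proves~\eqref{eq:diffW}.
\end{proof}

\section{Upper bound} \label{sec:upper}

For $1-\beta\leq\gamma<1$, define
\[ \varepsilon_\gamma(h)=\begin{cases}h^{\beta/2}\sqrt{\log(1/h)}&\text{if }\gamma>\beta/2,\\h^{\beta/2}\log(1/h)&\text{if }\gamma=\beta/2,\\h^\gamma&\text{if }\gamma<\beta/2.\end{cases} \]
For $f=f_\Lambda/\E(\Lambda)$ and $h=1/s_n$, this has the order stated in Theorem~\ref{thm:main}.

\begin{prop} \label{prop:comp}
For every regular $f$, $\rho(Z_h^f,Z_h^{f_0})\leq C\varepsilon_\gamma(h)$.
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main} based on Proposition~\ref{prop:comp}]
Let $f=f_\Lambda/\E(\Lambda)$ and $h_n=1/s_n$. By (F2) and Lemma~\ref{lemma:fam},
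\begin{equation} \label{eq:depois}
\rho(L_n,Z^f_{h_n})\leq Ch_n^{\beta/2}.
\end{equation}
For $1\leq s\leq2$ we have $Z^f_{h/s}=Z_h^{\tilde f}$ with $\tilde f(y)=s^{1+\alpha}f(sy)$. This function is regular, uniformly in $s$, and has the same $\gamma$ as $f$. Two applications of the proposition give $\rho(Z^f_h,Z^f_{h/s})\leq C\varepsilon_\gamma(h)$.

Since $2^{1/\alpha}\leq h_n/h_{2n}\leq2$, these bounds along the indices $n,2n,4n,\ldots$ sum to at most $C\varepsilon_\gamma(h_n)$. After gluing the couplings, the processes converge almost surely, uniformly on $[0,A]$. By (F1) and~\eqref{eq:depois}, the limit is distributed as $L$. Hence $\rho(L_n,L)\leq C\varepsilon_\gamma(h_n)$.
\end{proof}

The same argument applies to $f_0$, for which $\gamma=\tau>\beta/2$. The limit is again $L$, by Proposition~\ref{prop:comp}. Thus
\begin{equation} \label{eq:ref}
\rho(Z^{f_0}_{h_n},L)\leq Ch_n^{\beta/2}\sqrt{\log n}.
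\end{equation}

The proof of Proposition~\ref{prop:comp} rests on the next result, which is proved in the appendix. Let $H_j=2^jh$ and $\epsilon_j=2^{-\gamma j}$. A \emph{dyadic interval of order} $j\geq0$ is an interval $I=[a,a+H_j)$ with $a$ a non-negative multiple of $H_j$. We put $I^*=[a+H_j,a+5H_j)$, and write $\bar Z_I$ for the average of $Z$ over $I$. A \emph{test function} $F(Z)$ is a $C^1$ function of the averages $\bar Z_J$ over the bins $J$ such that
\[ 0\leq F\leq1, \qquad \sum_J|\partial_JF|\leq1, \qquad \partial_JF=0\text{ when }\bar Z_J\leq h^{\beta/2}. \]

\begin{prop} \label{prop:key}
Assume~\eqref{eq:adm}. For $0\leq j<m$, let $k_j(x,y)$ be a measurable function with the following property: if $x$ lies in the dyadic interval $I$ of order $j$, then $k_j(x,\cdot)$ vanishes outside $I^*$, has integral $0$, and has total variation at most $C\epsilon_j/H_j$. Put
\[ V_{J,j}=\frac1h\sum_{i:\,x_i\in J}\frac{k_j(x_i,y_i)}{\nu(y_i-x_i)}. \]
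Then $\big|\E\sum_J\partial_JF(Z)\sum_{j=0}^{m-1}V_{J,j}\big|\leq C\varepsilon_\gamma(h)$ for every test function $F$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
\textit{Step~1.} By Lemma~\ref{lemma:chain}, it is enough to couple the bin averages. By Kantorovich--Rubinstein duality, it is then enough to bound $\E F(Z_h^f)-\E F(Z_h^{f_0})$ for $[0,1]$-valued functions $F$ of these averages that are $1$-Lipschitz for the maximum norm. Replacing each average by its maximum with $2h^{\beta/2}$ and mollifying changes $F$ by at most $Ch^{\beta/2}$. So we may assume that $F$ is a test function.

We bound the derivative of $\E F(Z)$ in $\theta$, where $Z=Z_h^{f_\theta}$. We drop $\theta$ from the notation and denote this derivative by a dot. Let $K(y)=K_\theta(y/h)$, so that $\dot W=-dK*W$. Take a smooth partition of unity $(\chi_j)_{j\geq-1}$ on $[0,\infty)$, with $\chi_{-1}$ supported in $[0,2h]$, $\chi_j$ supported in $[H_j,4H_j]$ for $j\geq0$, and $|\chi_j^{(i)}|\leq CH_j^{-i}$ for $i\leq2$. With $k_j=(\chi_jK)'$, Lemma~\ref{lemma:K} gives
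\[ dK=K(0)\delta_0+\sum_{j\geq-1}k_j(y)\,dy, \qquad |k_j|\leq C\epsilon_j/H_j, \qquad |k_j'|\leq C\epsilon_j/H_j^2. \]
Moreover $\int k_{-1}=-K(0)$, and $\int k_j=0$ for $j\geq0$.

\step2 We first differentiate Laplace functionals. Let $\mu\geq0$ be constant on each bin and zero beyond $\bar A$. Then $\E(e^{-\int\mu Z})=e^{-\zeta\Xi}$, where $\Xi=N(1-e^{-\int\mu\ell})$. Put $B(y)=\E(e^{-\int\mu\ell^y})$. Define a measure $N_x$ by summing under $N$, over the visits to $x$ and with weight $1/r$, the Dirac mass at the local time accumulated up to that visit. It has mass $v(x)\leq1$. Put $U(x)=N_x(e^{-\int\mu\ell})$. The Markov property gives the Feynman--Kac identities
\begin{gather*}
B(y)=1-\int G(y,x)\mu(x)B(x)\,dx, \qquad U(y)=v(y)-\int U(x)\mu(x)G(x,y)\,dx,\\
\Xi=\int v\mu B=\int U\mu, \qquad U(x)B(x)=N\big(\ell(x)e^{-\int\mu\ell}\big).
\end{gather*}
In particular $B(x)-B(\bar A)=\int W(z-x)\mu(z)B(z)\,dz$. This Volterra equation, familiar from~\cite{LP}, together with $B(0)=1$, shows that $B$ is differentiable in $\theta$.

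Let $\Gamma(x)=\int B(x+y)\,dK(y)$. As $dK$ has mass $0$, we have $\int\dot W(z-x)\mu(z)B(z)\,dz=-\Gamma(x)$. Differentiating the equation for $B$ and pairing it with $U\mu$, we get
\[ \dot\Xi=\int\dot v\mu B-\iint U(x)\mu(x)\dot G(x,z)\mu(z)B(z)\,dx\,dz=(\eta+\Xi)\Gamma(0)-\int U\mu\Gamma. \]
Split $\Gamma=\sum_j\Gamma_j$ as in Step~1, with the atom included in $\Gamma_{-1}$. Since $B$ is constant beyond $\bar A$, $\Gamma_j=0$ for $j\geq m$. For $0\leq j<m$, we rewrite the factor $\Xi$ in $\Xi\,\Gamma_j(0)$ using the equation for $U$ at $b=H_j$:
\begin{equation} \label{eq:Xi}
\Xi=\int U(x)\mu(x)\frac{W(b-x)}{W(b)}\,dx+\frac{v(b)-U(b)B(b)}{W(b)}-\frac{U(b)(1-B(b))}{W(b)}.
\end{equation}
The first term is merged with $\int U\mu\Gamma_j$ by setting
\[ k_j(x,y)=k_j(y-x)-\frac{W(H_j-x)}{W(H_j)}\,k_j(y). \]
These kernels satisfy the hypotheses of Proposition~\ref{prop:key} (the single value $x=H_j$ plays no role). Define $V_{J,j}$ accordingly, and let
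\[ V_{J,-1}=\frac1h\sum_{i:\,x_i\in J}\frac{k_{-1}(y_i-x_i)}{\nu(y_i-x_i)}+K(0)\bar Z_J. \]

\step3 By Mecke's formula \cite[Theorem~4.1]{LaPe} and the compensation formula for the jumps of $Y$,
\[ \E\Big(e^{-\int\mu Z}\sum_i\mu(x_i)\frac{k(x_i,y_i)}{\nu(y_i-x_i)}\Big)=\zeta e^{-\zeta\Xi}\iint U(x)\mu(x)k(x,y)B(y)\,dx\,dy \]
for each of our kernels $k$, all of which are supported in $\{y\geq x\}$. Likewise $\E(e^{-\int\mu Z}Z(x))=\zeta e^{-\zeta\Xi}U(x)B(x)$. Write $\Delta_\ell\Phi(z)=\Phi(z+\ell)-\Phi(z)$. For $F(z)=e^{-\int\mu z}$, Step~2 now reads
\begin{equation} \label{eq:deriv}
\frac{d}{d\theta}\E F(Z)=\sum_{j=-1}^{m-1}\Big(-\E\sum_J\partial_JF(Z)V_{J,j}+\zeta\int k_j(y)\,\E\big(\Rcal_j\Delta_{\ell^y}F(Z)\big)\,dy\Big).
\end{equation}
Here $\Rcal_{-1}\Phi=-\eta\Phi+\int\Delta_\ell\Phi\,N(d\ell)$ and, for $j\geq0$ and $b=H_j$,
\[ \Rcal_j\Phi(z)=-\eta\Phi(z)+\frac1{W(b)}\int\ell(b)\Delta_\ell\Phi(z)\,N(d\ell)-\frac1{W(b)}\int\Delta_{\ell^b}\Phi(z+\ell)\,N_b(d\ell), \]
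with $Z$, $\ell^y$ and $\ell^b$ independent.

Once integrated over $\theta\in[0,1]$, \eqref{eq:deriv} is an identity between integrals of $F$ and of its first derivatives against finite signed measures. Polynomials in the variables $e^{-\bar Z_J}$ approximate any compactly supported $C^1$ function uniformly, together with its gradient. By this and a truncation, the integrated identity holds for every test function. It remains to bound its terms.

\step4 The terms $V_{J,j}$ with $j\geq0$ are covered by Proposition~\ref{prop:key}. The variable $V_{J,-1}$ is a compensated sum, with jumps at most $Ch^\beta$ and predictable quadratic variation at most $Ch^\beta\bar Z_J$. So $\E\exp(\lambda V_{J,-1}-C\lambda^2h^\beta Z^*)\leq1$ for $|\lambda|\leq h^{-\beta}$. With $\lambda=\pm h^{-\beta/2}\sqrt m$, \eqref{eq:max} gives $\E\max_J|V_{J,-1}|\leq Ch^{\beta/2}\sqrt m$.

For the terms containing $\Rcal_j$, we bound a difference operator in one of two ways. First, $F$ is Lipschitz, so by Lemma~\ref{lemma:fam}
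\begin{equation} \label{eq:lip}
\E\big(\sup|\Delta_{\ell^y}F|\big)\leq CH_j^\beta, \quad y\leq4H_j.
\end{equation}
Second, Mecke's formula and the Cauchy--Schwarz inequality give, for any function $\varphi$ of a family,
\begin{equation} \label{eq:tv}
\Big|\int\varphi(\ell)\,\E\big(\Delta_\ell\Phi(Z)\big)N(d\ell)\Big|\leq\sup|\Phi|\,\sqrt{N(\varphi^2)/\zeta}.
\end{equation}

By~\eqref{eq:lip}, the term containing $\eta$ contributes at most $C\epsilon_jH_j^\beta$. For the integral against $N$, use~\eqref{eq:lip} for $\Delta_{\ell^y}$, and~\eqref{eq:tv} with $\varphi=\ell(b)/W(b)$, or $\varphi=1$ if $j=-1$. Here $N(\varphi^2)\leq CH_j^{-\beta}$, so the contribution is at most $C\epsilon_jH_j^{\beta/2}$. For the integral against $N_b$, use~\eqref{eq:lip} for $\Delta_{\ell^b}$, and~\eqref{eq:tv} with $\varphi=k_j(y)/\bar\nu(y)$, where $y$ is the life length of the ancestor. Here $N(\varphi^2)\leq C\epsilon_j^2H_j^\beta$, so the contribution is again at most $C\epsilon_jH_j^{\beta/2}$. Since $\sum_{j<m}\epsilon_jH_j^{\beta/2}\leq C\varepsilon_\gamma(h)$, the proof is complete.
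\end{proof}

\section{Lower bounds} \label{sec:lower}

In this section $f=f_\Lambda/\E(\Lambda)$, $h=1/s_n$, $Z_1=Z_h^f$ and $Z_0=Z_h^{f_0}$, and constants may depend on $f$. By~\eqref{eq:depois} and~\eqref{eq:ref}, the three propositions below give the three lower bounds of Theorem~\ref{thm:main}.

\begin{prop}
For every $\alpha$, $\rho(Z_1,L)\geq ch^{\beta/2}\sqrt{\log(1/h)}$.
\end{prop}

\begin{proof}
Let $\delta=2^{-k}h$, with $k$ a constant to be chosen, and let $W$ denote the scale function of $X$, so that $W(\delta)\asymp\delta^\beta$. For $i\geq2$, cut out of the path of $X$ its successive descents from $i\delta$ to $(i-1)\delta$. They are i.i.d.\ and independent of the remaining path. That path determines the conditioning event, the values of $L$ up to level $(i-1)\delta$, and the number $M$ of descents made before $X$ is stopped. Given these, $L(i\delta)$ is a sum of $M$ independent exponential variables with mean $W(\delta)$.

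Suppose that $L((i-1)\delta)\geq\zeta/2$. If $MW(\delta)\leq\zeta/4$, then $L(i\delta)\leq\zeta/3$ with conditional probability at least $1/4$. Otherwise, by Cram\'er's theorem on moderate deviations, $L(i\delta)$ deviates from its conditional mean by at least $\frac12W(\delta)\sqrt{M\log(1/\delta)}$, in either prescribed direction, with probability at least $\delta^{1/2}$. In both cases
\begin{equation} \label{eq:rough}
|L(i\delta)-L((i-1)\delta)|\geq c\,2^{-k\beta/2}h^{\beta/2}\sqrt{\log(1/h)}
\end{equation}
with conditional probability at least $\delta^{1/2}$, where $c$ does not depend on $k$. Choose $a\leq A$ such that $\P(\inf_{[0,a]}L\geq\zeta/2)\geq3/4$. Then~\eqref{eq:rough} holds for some $i\leq a/\delta$ with probability at least $3/4-o(1)$.

By~\eqref{eq:W} and~\eqref{eq:Dk}, the largest increment of $Z_1$ on the same grid has mean at most $(C2^{-k/2}+o(1))h^{\beta/2}\sqrt{\log(1/h)}$. As $\beta<1$, we can choose $k$ so that, with probability at least $3/4$, it is less than half the right-hand side of~\eqref{eq:rough}. Under any coupling, both events occur with probability at least $1/2-o(1)$, which proves the claim.
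\end{proof}

\begin{prop}
If $\beta>2/3$ and $\sigma\neq0$, then $\rho(Z_1,Z_0)\geq ch^{1-\beta}$.
\end{prop}

\begin{proof}
By~\eqref{eq:two}, for $i=0,1$,
\[ \E\big(e^{-Z_i(A)}\big)=\exp\Big(-\zeta\,\frac{1-\eta W_i(A)}{1+W_i(A)}\Big)+O(h^\beta). \]
These two numbers differ by at most $\rho(Z_1,Z_0)$, and by at least $ch^{1-\beta}$ in view of~\eqref{eq:diffW}.
\end{proof}

In the critical case we need a functional that collects a contribution from every scale. We use a hierarchical version of the smooth maximum in Chatterjee's proof of the Sudakov--Fernique inequality~\cite{Ch}.

\begin{prop}
If $\beta=2/3$ and $\sigma\neq0$, then $\rho(Z_1,Z_0)\geq ch^{1/3}\log(1/h)$.
\end{prop}

\begin{proof}
Let $Q$ be a large constant, $\delta=h^{3/4}$ and $k=\lfloor\epsilon\log(1/h)\rfloor$. The constant $\epsilon$ is chosen after $Q$, so that the factors $e^{Ck}$ in the error terms of Steps~1 and~2 are at most $h^{-1/10}$. Consider the set
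\[ S=\Big\{\delta\Big(1+\sum_{i<k}\omega_iQ^i\Big):\omega\in\{0,1\}^k\Big\}. \]
A node $I$ of height $j$ is a subset obtained by fixing $\omega_j,\ldots,\omega_{k-1}$. If $j\geq1$, it has two children $I',I''$, and we put $T_I=(\delta Q^j)^{1/3}$. For $z\in\R^S$, define
\[ F_{\{x\}}(z)=z(x), \qquad F_I=T_I\log\big(e^{F_{I'}/T_I}+e^{F_{I''}/T_I}\big), \qquad F=F_S. \]
By induction, $\nabla F_I$ is a probability vector on $I$, so $F$ is $1$-Lipschitz for the maximum norm. Moreover $|D^3F(z)(u,u,u)|\leq C\delta^{-2/3}\max|u|^3$, and
\begin{equation} \label{eq:hess}
D^2F=\sum_I\pi(I)\frac{p_I(1-p_I)}{T_I}\,e_I\otimes e_I.
\end{equation}
Here and below $I$ runs over nodes of positive height, $\pi=\nabla F$, $p_I=e^{(F_{I'}-F_I)/T_I}$ and $e_I=\nabla F_{I'}-\nabla F_{I''}$.

\step1 Let $\xi_i$ be a centered Gaussian vector with the covariance $\Sigma_i$ of $Z_i$ on $S$. By~\eqref{eq:cov},
\begin{equation} \label{eq:Sigma}
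\Sigma_i(x,y)=\zeta\big(W_i(x)+W_i(y)-W_i(|x-y|)\big)+O(e^{Ck}\delta^{4/3}).
\end{equation}
Also $\E(Z_i(x))=\zeta+O(e^{Ck}\delta^{2/3})$. Split $Z_i$ into many i.i.d.\ pieces and apply Lindeberg's replacement argument. The error is at most $C\delta^{-2/3}N(\max_S\ell^3)$, so by~\eqref{eq:mom}
\[ \E F(Z_i)=\zeta+\E F(\xi_i)+O(e^{Ck}\delta^{2/3}). \]
Furthermore $|z-z'|\leq2(1\wedge|z-z'|)+(z-\zeta)^2+(z'-\zeta)^2$ for all reals $z,z'$. Summing the squares over $S$, we obtain
\[ |\E F(\xi_1)-\E F(\xi_0)|\leq2\rho(Z_1,Z_0)+O(h^{2/5}). \]

\step2 Let $\xi_\theta$ be centered Gaussian with covariance $(1-\theta)\Sigma_0+\theta\Sigma_1$. Gaussian integration by parts and~\eqref{eq:hess} give
\[ \frac d{d\theta}\E F(\xi_\theta)=\frac12\E\sum_I\pi(I)\frac{p_I(1-p_I)}{T_I}\big\langle(\Sigma_1-\Sigma_0)e_I,e_I\big\rangle. \]
The entries of $e_I$ sum to $0$, so the scalar product equals
\[ -\zeta\sum_{x,y}e_I(x)e_I(y)(W_1-W_0)(|x-y|)+O(h^{9/10}). \]
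The diagonal terms contribute $O(h^{2/3})$. Both errors are $o(h^{1/3}\delta^{1/3})$. If $I$ has height $j$, then points of different children are at distance at least $\delta Q^{j-1}/2$, and points of the same child at distance at most $2\delta Q^{j-2}$. By~\eqref{eq:diffW}, for $Q$ large, the scalar product has the sign of $-\sigma$ and modulus at least $ch^{1/3}T_I$. So it suffices to show that, at $\xi=\xi_\theta$,
\begin{equation} \label{eq:ties}
\E\sum_I\pi(I)p_I(1-p_I)\geq ck.
\end{equation}

\step3 Let $O_I=(\max_I\xi-\min_I\xi)/T_I$. The functions $F_{I'}$ and $F_{I''}$ are increasing, commute with adding a constant, and agree at $0$. Hence $|F_{I'}-F_{I''}|\leq T_IO_I$ and $p_I(1-p_I)\geq e^{-O_I}/4$. The sum in~\eqref{eq:ties} is a $\pi$-average over $x\in S$ of sums over the $k$ nodes containing $x$. By Jensen's inequality, its expectation is at least
\[ \frac k4\exp\Big(-\frac1k\E\max_{x\in S}\sum_{I\ni x}O_I\Big). \]

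By~\eqref{eq:Sigma} and the monotonicity and subadditivity of $W_i$,
\[ \big|\operatorname{Cov}\big(\xi(y)-\xi(z),\xi(y')-\xi(z')\big)\big|\leq C|y-z|^{2/3}, \quad y,z,y',z'\in S. \]
Dudley's bound therefore gives $\E(O_I)\leq C$. For fixed $x$, the variable $\sum_{I\ni x}O_I$ is the maximum of the Gaussian variables $\sum_{I\ni x}(\xi(y_I)-\xi(z_I))/T_I$ with $y_I,z_I\in I$. Their variances are at most $C\sum_{j\leq j'\leq k}Q^{(j-j')/3}\leq Ck$. Gaussian concentration (see~\cite{LT} for both tools) gives $\E\exp(\sum_{I\ni x}O_I)\leq e^{Ck}$. By~\eqref{eq:max}, the maximum over $x$ has mean at most $Ck$. This proves~\eqref{eq:ties}.
\end{proof}

\section{Implications for branching processes} \label{sec:impl}

The population in (F2) is a binary, homogeneous Crump--Mode--Jagers process, and Theorem~\ref{thm:main} describes how well its size can be approximated by $r_nL(\cdot/s_n)$ on $[0,As_n]$. With $z=z_n$ ancestors, the optimal error counted in individuals is $r_n\rho(L_n,L)$. In the three cases of the theorem, it is of order
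\[ \sqrt{z\log z}, \qquad \sqrt z\,\log z \qquad\text{and}\qquad z^{(2\alpha-3)/(\alpha-1)}, \]
respectively. Since $L$ is a weak solution of Xu's stochastic Volterra equation~\cite{Xu1}, the theorem also gives the exact rate for the approximation of that equation by these branching processes.

\appendix

\section{Proof of Proposition~\ref{prop:key}}

A long-lived individual contributes a large atom to $V_{J,j}$, in the bin where it is born. We show that conditioning spreads this atom over an interval as long as its life, except near the levels where $Z$ is small.

\subsection{Averaging over the pairing}

Let $q_j=c_2H_j^{-1-\alpha}$. For $x<\bar A$, let $I_j(x)$ be the dyadic interval of order $j$ containing $x$. If $y\in I_j(x)^*$, then $H_j\geq(h+y-x)/6$. So, for $c_2$ small, \eqref{eq:adm} gives $\sum_{j\geq0}q_j\mathbf 1\{y\in I_j(x)^*\}\leq\nu(y-x)$. Independently for each individual with $x_i<\bar A$, give it \emph{rank} $j$ with probability $q_j\mathbf 1\{y_i\in I_j(x_i)^*\}/\nu(y_i-x_i)$, and no rank with the remaining probability. Without changing the expectation to be bounded, we may replace $V_{J,j}$ by
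\[ V_{J,j}'=\frac1{hq_j}\sum_{i:\,x_i\in J,\ \text{rank }j}k_j(x_i,y_i). \]

Put $p=2^{-\alpha}$. Individuals of rank at least $j$ are born at rate $c_3H_j^{-\alpha}Z(x)$, where $c_3=4c_2/(1-p)$. For $I$ of order $j$, let $M(I)$ and $M'(I)$ be the numbers of individuals born in $I$ with rank at least $j$ and at least $j+1$, respectively. Let $\Dcal(I)$ be the set of death times of those with rank exactly $j$. With the convention $0/0=0$, put
\[ u(I)=H_j^\beta M(I), \qquad R(I)=\frac{M'(I)}{pM(I)}\leq\frac1p. \]
The compensator of $M(I)$ is $c_3H_j^{-\beta}\bar Z_I$. By~\eqref{eq:max}, \eqref{eq:count} and Lemma~\ref{lemma:chain},
\begin{equation} \label{eq:umax}
\E\max\{u(I):I\subset[0,\bar A)\text{ of order }j\}\leq C, \quad j\leq m.
\end{equation}

Let $\Gcal$ be generated by the life lengths of the ancestors, the pairs $(x_i,y_i)$ of the unranked individuals born before $\bar A$, the set of birth times of the ranked individuals, and all the sets $\Dcal(I)$. It determines $Z$ on $[0,\bar A)$ and, by induction on the order, all the numbers $M(I)$ and $M'(I)$. For a bin $J$, let $J=I_0\subset I_1\subset\cdots$ be the dyadic intervals containing it.

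\begin{lemma} \label{lemma:pair}
We have
\[ \E(V_{J,j}'\mid\Gcal)=Y_{J,j}:=\frac{\prod_{l<j}R(I_l)}{M(I_j)}\sum_{y\in\Dcal(I_j)}\varphi_{J,j}(y). \]
Here $\varphi_{J,j}$ depends only on the birth times of the ranked individuals born in $J$. It has mean $0$ on $I_j^*$, and its supremum norm and total variation are at most $C\epsilon_ju(J)$.
\end{lemma}

\begin{proof}
Given the ancestors, the likelihood of the marked point process on $[0,\bar A)$ is $\exp(-\bar\nu(0)\int_0^{\bar A}Z)\prod_iZ(x_i-)$, multiplied by $q_j$ for each individual of rank $j$ and by a function of $(x_i,y_i)$ for each unranked one. It is $\Gcal$-measurable. So, given $\Gcal$, the pairing of the ranked birth times with the death times is uniform among those which pair each element of $\Dcal(I)$ with a birth time in $I$.

Such a pairing can be drawn by increasing order. When $I$ is reached, exactly $M(I)$ birth times in $I$ are free, whatever the earlier choices, and $\Dcal(I)$ is injected uniformly among them. A given birth time in $J$ is therefore paired with a given element of $\Dcal(I_j)$ with probability $M(I_j)^{-1}\prod_{l<j}M'(I_l)/M(I_l)$. Since $p^j/(hq_j)=h^\beta H_j/c_2$, the lemma holds with $\varphi_{J,j}=c_2^{-1}h^\beta H_j\sum_xk_j(x,\cdot)$, the sum being over the $M(J)$ ranked birth times in $J$.
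\end{proof}

As $F$ is a test function and $\partial_JF(Z)$ is $\Gcal$-measurable, it suffices to prove
\begin{equation} \label{eq:goal}
\E\max_{J:\,\bar Z_J>h^{\beta/2}}\Big|\sum_{j<m}Y_{J,j}\Big|\leq C\varepsilon_\gamma(h).
\end{equation}

For $I$ of order $j\leq m$, let $\Fcal_I$ be generated by $Z$ on $[0,\sup I)$, the birth times of the ranked individuals born in $I$, and the ranks and death times of those among them with rank less than $j$. These $\sigma$-algebras increase with $I$. The $M(I)$ other ranked individuals born in $I$ all die after $\sup I$, so the population can be generated up to $\sup I$ without revealing their ranks or death times. Given $\Fcal_I$, each of them thus independently has rank above $j$ with probability $p$, and otherwise has rank $j$ and a uniform death time in $I^*$. In particular
\begin{equation} \label{eq:mart}
\E(R(I)\mid\Fcal_I)\leq1.
\end{equation}

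\subsection{Good and bad intervals}

Fix $M_0\geq16$ such that $1+M_0^{-1/4}\leq2^{\beta/2}$. Let $I\subset[0,\bar A)$ have order $j<m$, and let $\hat I\supset I$ have order $j+1$. Call $I$ \emph{good} if
\[ M(I)\geq M_0, \qquad |R(I)-1|\leq M(I)^{-1/4}, \qquad |u(\hat I)/u(I)-1|\leq M(I)^{-1/4}, \]
and \emph{bad} otherwise. This property is $\Fcal_{\hat I}$-measurable. If $I_0,\ldots,I_{j-1}$ are good, then $M(I_{l+1})\leq2^{-\beta/2}M(I_l)$ for $l<j$. Hence $\sum_{l<j}M(I_l)^{-1/4}\leq C$, and
\begin{equation} \label{eq:good}
\prod_{l<j}R(I_l)\leq C, \qquad u(I_j)\asymp u(J).
\end{equation}

\begin{lemma} \label{lemma:bad}
Let $I$ have order $j<m$, and put $w=H_j^\beta$. For all $k\geq1$ and $t>0$,
\[ \E\big(u(I);\,I\text{ bad},\,u(I)\geq t\big)\leq C_kw^2\min\big(1,(w/t)^k\big). \]
\end{lemma}

\begin{proof}
Let $a=\inf\hat I$ and $T=c_3Z(a)/w$. For $s\geq1$ and $b\in\hat I$, apply the second bound of Lemma~\ref{lemma:two} with $\lambda=\pm c/(w\sqrt s)$ and with $sw$ in place of $t$. For every $l\geq0$ we get
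\[ \E\big(|Z(b)-Z(a)|^l;\,0<T\leq s\big)\leq C_l\,(w\sqrt s)^l\,sw. \]

Let $\Delta$ be the largest distance from $T$ of the three numbers $M(I)$, $M'(I)/p$ and $2^\beta M(\hat I)$. Each of them is the sum of $c_3\bar Z_I/w$ or $c_3\bar Z_{\hat I}/w$ and of a martingale started at time $a$. This martingale has bounded jumps and predictable quadratic variation at most $C\bar Z_{\hat I}/w$. By the Burkholder--Rosenthal inequality~\cite{Bu}, its $l$th absolute moment given the past at time $a$ is at most $C_l$ times the conditional mean of $1+(\bar Z_{\hat I}/w)^{l/2}$. With Jensen's inequality for the averages, this yields
\[ \E(\Delta^l;\,0<T\leq s)\leq C_l\,ws^{1+l/2}, \qquad l=0 \text{ or } l\geq2. \]

Consider the event that $I$ is bad and $s\leq M(I)<2s$. It implies $T>0$. Its intersection with $\{T\leq8s\}$ has probability at most $Cw$ if $s<M_0$. If $s\geq M_0$, badness forces $2\Delta\geq s^{3/4}$, so this intersection has probability at most $C_lws^{1-l/4}$. On its intersection with $\{s'/2<T\leq s'\}$, where $s'\geq16s$, we have $\Delta\geq s'/4$, so the probability is at most $C_lw(s')^{1-l/2}$. Summing over dyadic $s'$, the event has probability at most $C_lws^{1-l/4}$ for $l\geq4$. We multiply by $2sw$ and sum over dyadic $s\geq\max(1,t/w)$, with $l$ large.
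\end{proof}

\subsection{Proof of~\eqref{eq:goal}}

Write $Y_{J,j}=Y_{J,j}^{\rm g}+Y_{J,j}^{\rm b}$, where $Y_{J,j}^{\rm g}=Y_{J,j}$ if $I_0,\ldots,I_{j-1}$ are all good, and $Y_{J,j}^{\rm g}=0$ otherwise.

\step1 We bound the good terms when $\gamma\geq\beta/2$. The variable $Y_{J,j}^{\rm g}$ is $\Fcal_{I_{j+1}}$-measurable. Given $\Fcal_{I_j}$, it is a sum of $M(I_j)$ independent centered terms, each bounded by $C\epsilon_ju(J)/M(I_j)$. Put $\Theta^2=\sum_{j<m}\epsilon_j^2H_j^\beta$. Hoeffding's lemma and~\eqref{eq:good} give
\[ \E\exp\Big(\lambda\sum_{j<m}Y_{J,j}^{\rm g}-C\lambda^2\Theta^2u(J)\Big)\leq1, \quad \lambda\in\R. \]
With $\lambda=\pm\sqrt m/\Theta$, \eqref{eq:max} and~\eqref{eq:umax} yield $\E\max_J|\sum_jY_{J,j}^{\rm g}|\leq C\Theta\sqrt m\leq C\varepsilon_\gamma(h)$.

\step2 We bound the good terms when $\gamma<\beta/2$. Let $S(I)$ be $\#\Dcal(I)$ times the Kolmogorov distance between the empirical law of $\Dcal(I)$ and the uniform law on $I^*$. Integration by parts and~\eqref{eq:good} give
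\[ |Y_{J,j}^{\rm g}|\leq C\epsilon_jH_j^\beta S(I_j)=C\epsilon_jH_j^{\beta/2}\sqrt{u(I_j)}\,\frac{S(I_j)}{\sqrt{M(I_j)}}. \]
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Ma} gives $\P(S(I)>t\sqrt{M(I)})\leq2e^{-2t^2}$. There are $2^{m-j}$ intervals of order $j$. By the Cauchy--Schwarz inequality, \eqref{eq:max} and~\eqref{eq:umax},
\[ \sum_{j<m}\E\max_J|Y_{J,j}^{\rm g}|\leq C\sum_{j<m}\epsilon_jH_j^{\beta/2}\sqrt{m-j}\leq Ch^\gamma. \]

\step3 For the other terms we use $|Y_{J,j}|\leq C\epsilon_ju(J)\prod_{l<j}R(I_l)$. The event $\{\bar Z_J>h^{\beta/2},\,u(J)<c_3h^{\beta/2}/2\}$ belongs to $\Fcal_J$. By~\eqref{eq:count} with $s=-1$, its probability is at most $\exp(-ch^{-\beta/2})$. By~\eqref{eq:mart}, the bins for which it occurs contribute at most $C2^m\exp(-ch^{-\beta/2})$ in total, which is negligible.

Consider any other bin with $\bar Z_J>h^{\beta/2}$, and let $I=I_i$ be the first bad interval containing it, if there is one. By~\eqref{eq:good}, $u(I)\geq ch^{\beta/2}$ and
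\[ \sum_j|Y_{J,j}^{\rm b}|\leq Cu(I)\sum_{i<j<m}\epsilon_j\prod_{i<l<j}R(I_l). \]
The right-hand side depends on $J$ only through $I$. We bound the maximum over $J$ by the sum over the bad intervals $I$ with $u(I)\geq ch^{\beta/2}$. By~\eqref{eq:mart} and Lemma~\ref{lemma:bad}, the mean of this sum is at most
\[ C_k\sum_{i<m}h^\gamma H_i^{2\beta-1-\gamma}\min\big(1,(H_i/\sqrt h)^{\beta k}\big). \]

For $k$ large, the terms increase geometrically up to $H_i\asymp\sqrt h$. There they are of order $h^{\gamma/2+\beta-1/2}$, which is at most $h^{\beta/2}$ because $\gamma\geq1-\beta$. The later terms form a geometric sequence whose last term is of order $h^\gamma$. So the sum is at most $C(h^{\beta/2}+h^\gamma)$, unless $\gamma=2\beta-1$. In that case it is at most $Ch^\gamma\log(1/h)$, and $\gamma\geq1-\beta$ forces $\beta\geq2/3$ and hence $\gamma\geq\beta/2$. In every case the sum is at most $C\varepsilon_\gamma(h)$. This proves~\eqref{eq:goal} and Proposition~\ref{prop:key}. \qed

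\end{document}
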